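\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\sgn}{\mathrm{sgn}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Sharp tails, integral tests and Strassen's law\\ for the true self-repelling motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sample path large deviation principle and a functional law of the iterated logarithm for the stationary true self-repelling motion, jointly with its height process. We also find the exact asymptotics of both tails of the height, and an integral test for the upper functions of the position and of the height, at small and at large times. In particular, we identify the constants in the laws of the iterated logarithm for the height.
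\end{abstract}

\section{Introduction}

This paper concerns the rare events and the almost sure fluctuations of the true self-repelling motion (TSRM) of T\'oth and Werner \cite{TW}. The TSRM is a continuous process $(X_t,t\ge0)$ on the line which has an occupation density $L_t$. It moves over the landscape $\Gamma_0+L_t$, raises it wherever it spends time, and is pushed down its slope. We work with the stationary version, in which the initial landscape $\Gamma_0$ is a two-sided Brownian motion. The altitude
$$H_t=\Gamma_0(X_t)+L_t(X_t)$$
is called the height process, and $Z=(X,H)$ is a plane-filling curve. The position is of order $t^{2/3}$ and the height of order $t^{1/3}$. The flat version, with $\Gamma_0=0$, is the scaling limit of the true self-avoiding walk \cite{T,KP}.

Let $a_1$ and $a_1'$ be the largest zeros of the Airy function $\Ai$ and of $\Ai'$, and let $\kappa=2|a_1'|^3/27$. Write $\ln_2t=\ln|\ln t|$. Dumaz \cite{D} proved that
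$$\PP(X_1>x)=e^{-2\kappa x^3+O(\ln x)},\qquad \limsup\frac{X_t}{t^{2/3}(\ln_2t)^{1/3}}=(2\kappa)^{-1/3}\quad\text{a.s.},$$
both as $t\to\infty$ and as $t\to0$. For the height, she showed that $-\ln\PP(\pm H_1>h)$ is of order $h^{3/2}$, and she obtained laws of the iterated logarithm with four undetermined constants. Dumaz and T\'oth \cite{DT} then computed the density of $X_1$, which gives its precise tail. They also computed the density of the height, but only in the flat case, where the tail is of a different order. To our knowledge these have remained the best results on the subject.

We go further in three ways. First, we find the tails of the height (Theorem \ref{thm:tail}). If $\theta_\pm$ is the smallest positive solution of
\begin{equation}\label{eq:theta}
\Ai'(-\theta^2/4)=\pm\tfrac{\theta}{2}\,\Ai(-\theta^2/4),\qquad\text{and}\qquad c_\pm=2(\theta_\pm/3)^{3/2},
\end{equation}
then $\PP(\pm H_1>h)$ is equivalent to an explicit multiple of $h^{-3/4}\exp(-c_\pm h^{3/2})$. Numerically, $\theta_+\approx2.649$, $\theta_-\approx1.108$, $c_+\approx1.659$ and $c_-\approx0.449$.

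Second, we replace the laws of the iterated logarithm for $X$, $H$ and $-H$ by a necessary and sufficient integral test, of the Kolmogorov--Erd\H os type (Theorem \ref{thm:test}). It shows in particular that, at both ends of the time axis,
$$\limsup\frac{H_t}{t^{1/3}(\ln_2t)^{2/3}}=c_+^{-2/3}\approx0.713,\qquad \liminf\frac{H_t}{t^{1/3}(\ln_2t)^{2/3}}=-c_-^{-2/3}\approx-1.706.$$

Third, we prove a large deviation principle for the whole trajectory of $Z$ (Theorem \ref{thm:ldp}) and the analogue of Strassen's theorem \cite{St} (Theorem \ref{thm:strassen}). The rate function reflects the memory of the process. It is an integral over space rather than time, and the cost of a site depends jointly on the speeds of all the passages through it. The cost of a single passage is explicit, and so is the joint rate function of $(X_1,H_1)$. The cost of several passages is given by a variational formula, for which we have no closed form.

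All the proofs use the Brownian web. The use of exponential times and Airy functions comes from \cite{T,DT}; what we add there is a Robin boundary condition, which keeps track of the initial landscape. From \cite{D} we take the ideas of confining lines to tubes and of using disjoint annuli, and a zero--one argument. Section \ref{S2} contains the preliminaries. The tails are studied in Section \ref{S3}, the integral test in Section \ref{S4}, the trajectory in Section \ref{S5} and Strassen's law in Section \ref{S6}.

\section{Preliminaries and notations}\label{S2}

The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means that the ratio of the two sides lies between two such constants.

\subsection{The Brownian web}

Through each point $z=(x,h)$ of the plane passes a curve $\Lambda_z:\R\to\R$, made of a forward line to the right of $x$ and of a backward line to its left. We use the following standard facts \cite{TW,STW,FINR,EF}.

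\begin{itemize}
\item[(W1)] The forward lines from finitely many given points are standard Brownian motions, which are independent until they meet and then coalesce. The same holds for backward lines. Lines never cross. Given a line of one type, a line of the other type is a Brownian motion reflected on it in the sense of Skorokhod. The law of the web is invariant under translations, under $x\mapsto-x$ and under Brownian scaling.
\item[(W2)] Call \emph{web in $O$} the family of lines started in the open set $O$ and stopped when they leave it. The webs in disjoint open sets are independent. (We only need polygonal sets.)
\end{itemize}

\subsection{TSRM and the Brownian web}

Let $\Gamma_0=\Lambda_{(0,0)}$ and $S_z=\int_\R(\Lambda_z-\Gamma_0)$. The stationary TSRM is defined in \cite[Section 10]{TW}; see \cite{M} for a detailed construction. The curve $Z$ is continuous, starts at the origin, and has the following properties.

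\begin{itemize}
\item[(W3)] It maps Lebesgue measure on $\R_+$ to Lebesgue measure on the region above $\Gamma_0$. For each $z$, almost surely, if $z$ is above $\Gamma_0$ then $Z$ visits $z$ exactly at time $S_z$, and $\Gamma_0+L_{S_z}=\Lambda_z$. The profiles $\Gamma_0+L_t$ are continuous and cross no line.
\item[(W4)] It has stationary increments, $(-X,H)$ has the law of $(X,H)$, and $(Z_{at})_{t\ge0}$ has the law of $(a^{2/3}X_t,a^{1/3}H_t)_{t\ge0}$.
\end{itemize}

Let $\sigma_x$ be the hitting time of $x$ by $X$, so that $Z_{\sigma_x}=(x,\Gamma_0(x))$. For $0\le y\le x$, let $A(y,x)$ be the time spent in $[y,x]$ before $\sigma_x$, and let $A_x=A(0,x)$. Clearly
\begin{equation}\label{eq:super}
\sigma_x\ge\sigma_y+A(y,x).
\end{equation}
The time $\sigma_y$ depends only on the web to the left of $y$. The process $(\Gamma_0(y+\cdot)-\Gamma_0(y),A(y,y+\cdot))$ is independent of this part of the web and has the law of $(\Gamma_0,A_\cdot)$. By the usual discrete approximation, this remains true when $y$ is a hitting time for $\Gamma_0$. We call this the \emph{spatial Markov property}.

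The next lemma is the argument of \cite[Section 5.6]{D} in a general form.

\begin{lemma}\label{lem:01}
An event has probability $0$ or $1$ if it depends only on the germ of $Z$ at time $0$, or if it is invariant under the shifts $Z\mapsto Z_{s+\cdot}$.
\end{lemma}

\begin{proof}
Let $\mathcal F_N$ and $\mathcal G_N$ be generated by the web inside and outside the square $[-N,N]^2$. They are independent. Moreover $\mathcal F_N$ increases to the full $\sigma$-field as $N\to\infty$, and so does $\mathcal G_N$ as $N\to0$. Hence $\bigcap\mathcal F_N$ and $\bigcap\mathcal G_N$ are trivial. A germ event belongs to the former. A shift-invariant event belongs to the latter: for large $m$ the curve $\Lambda_{(0,m)}$ passes above the square, and the trajectory after $S_{(0,m)}$ is read from the lines above this curve.
\end{proof}

\subsection{Brownian estimates}

Let $D$ be a Brownian motion with generator $\partial_r^2$ reflected at $0$, and let $K$ be its Skorokhod reflection term. For $\lambda>0$ and $\theta\in\R$, the Feynman--Kac semigroup
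$$Q_xf(r)=E_r\Big[\exp\Big(-\lambda\int_0^xD_s\,ds-\tfrac\theta2K_x\Big)f(D_x)\Big]$$
is generated by the self-adjoint operator $\partial_r^2-\lambda r$ on $L^2(\R_+)$, with boundary condition $f'(0)=\frac\theta2f(0)$. The spectrum is discrete. For $\lambda=1$, the top eigenvalue is the unique solution $\zeta(\theta)\in(a_1,\infty)$ of $\Ai'(\zeta)=\frac\theta2\Ai(\zeta)$, and the eigenfunction is $\Ai(\cdot+\zeta)$. The function $\zeta$ is smooth, decreasing and, by the variational principle, convex. Put
$$\Phi(\lambda,\theta)=\theta^2/4+\lambda^{2/3}\zeta(\theta\lambda^{-1/3}).$$
The function $\Phi(1,\cdot)$ is strictly convex, equals $a_1'<0$ at the origin and tends to $+\infty$ at $\pm\infty$. So it has exactly two zeros, which are the numbers $\theta_+$ and $-\theta_-$ given by \eqref{eq:theta}. Since $\theta_+^2/4=-\zeta(\theta_+)>|a_1'|>1$, we have $\theta_+>2$.

\begin{lemma}\label{lem:FK}
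Let $u=\Ai/\Ai(0)$, $e_\theta(r)=e^{\theta r/2}$ and $v(r)=u(\lambda^{1/3}r)e_\theta(r)$. For $x>0$,
\begin{align*}
\E\big[e^{-\lambda A_x+\theta\Gamma_0(x)}\big]&=e^{\theta^2x/4}Q_xe_\theta(0),\\
\E\big[e^{-\lambda\sigma_x+\theta\Gamma_0(x)}\big]&=e^{\theta^2x/4}Q_xv(0),\\
\int_0^\infty e^{-\lambda t}\,\E\big[e^{\theta H_t};X_t\in dx\big]\,dt&=e^{\theta^2x/4}\langle v,Q_xv\rangle\,dx.
\end{align*}
\end{lemma}

\begin{proof}
For $r>0$ let $\Lambda$ be the curve through $(x,\Gamma_0(x)+r)$, and for $r=0$ let $\Lambda=\Gamma_0+L_{\sigma_x}$. Given $\Gamma_0$, it is a backward Brownian motion reflected above $\Gamma_0$ on $[0,x]$, and it coalesces with $\Gamma_0$ outside this interval; see (W1) and \cite[Lemma 2.1]{D}. Let $B'$ be the Brownian motion driving it on $[0,x]$ and let $B_s=\Gamma_0(x-s)-\Gamma_0(x)$. Then $D_s=(\Lambda-\Gamma_0)(x-s)$ equals $r+B'_s-B_s+K_s$, so that
\begin{equation}\label{eq:gauss}
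\Lambda(x)=r-B_x=\tfrac12(D_0+D_x-K_x)-\tfrac12(B_x+B'_x).
\end{equation}
The last term is a centred Gaussian variable of variance $x/2$, independent of $D$. Given $(B,B')$, the areas between $\Lambda$ and $\Gamma_0$ over $(-\infty,0]$ and over $[x,\infty)$ are independent. Their Laplace transforms are $u(\lambda^{1/3}D_x)$ and $u(\lambda^{1/3}r)$. Taking $r=0$ gives the first two formulas. Integrating over $r$ and using (W3) gives the third.
\end{proof}

By the spectral theorem, it follows that
\begin{equation}\label{eq:Phi}
\lim_{x\to\infty}x^{-1}\ln\E\big[e^{-\lambda\sigma_x+\theta\Gamma_0(x)}\big]=\Phi(\lambda,\theta).
\end{equation}
Now take $\lambda=1$ and $\theta=0$. The same proof shows that, at an independent exponential time, $L(X)$ has density $2u\int_0^\infty Q_xu\,dx=-2uu'$, as in \cite{DT}. Indeed $f=-u'$ solves $rf-f''=u$ with $f'(0)=0$. By scaling, $\PP(L_1(X_1)>r)\le e^tu(rt^{1/3})^2$ for all $t$. Taking for $t$ a small multiple of $r^3$ gives
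\begin{equation}\label{eq:loc}
\PP(L_1(X_1)>r)\le Ce^{-cr^3}.
\end{equation}
We will also use the monotonicity of Skorokhod's reflection in the starting point, in this form.
\begin{itemize}
\item[(W5)] Take a forward and a backward line from given points, both defined on a given interval. On the event that they are in a prescribed order, their distance, read in the direction of the upper line, is bounded below by a copy of $D$ started at $0$.
\end{itemize}

Finally, let $F(s)=s^{-1/2}e^{-s}$. It is known that for $x\ge1$,
\begin{equation}\label{eq:X}
\PP(A_x\le1)\asymp F(2\kappa x^3)\qquad\text{and}\qquad\PP(X_1>x)\asymp F(2\kappa x^3).
\end{equation}
The first estimate is $P(\int_0^1|B|\le\eps)\sim C\eps e^{-\kappa/\eps^2}$; see \cite{J} and \cite[Proposition 2.2]{D}. The second comes from \cite[Theorem 1]{DT}, according to which $|X_1|$ is a mixture of the variables $\mathsf M/|a'_k|$. Here the $a_k'$ are the zeros of $\Ai'$, and $\mathsf M$ is a Mittag-Leffler variable of index $2/3$, whose tail is of order $F(4y^3/27)$.

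\section{Tail estimates for the distribution of $H_1$}\label{S3}

\subsection{Exact asymptotics}

\begin{theorem}\label{thm:tail}
As $h\to\infty$,
$$\PP(\pm H_1>h)\sim R_\pm\sqrt{\frac{3}{2\pi c_\pm}}\;h^{-3/4}\exp\big(-c_\pm h^{3/2}\big),$$
where, with $\vartheta=\pm\theta_\pm$ and $p=-\vartheta^2/4$,
$$R_\pm=\frac{8}{\vartheta(\vartheta^3-2)}\left(\int_0^\infty e^{\vartheta r/2}\,\frac{\Ai(r)\,\Ai(r+p)}{\Ai(0)\,\Ai(p)}\,dr\right)^2.$$
\end{theorem}

To pass from an exponential time to a fixed time, we use the following Tauberian lemma.

\begin{lemma}\label{lem:taub}
Let $\mu(dx,dh)$ be a finite measure on $(0,\infty)\times\R$, and write $\hat\mu(\theta)=\int e^{\theta h}d\mu$. Let $\beta\ge1$ and $\vartheta,R>0$. Assume the following.
\begin{itemize}
\item[(a)] $G(\theta)=\int_0^\infty e^{-t}t^{\beta-1}\hat\mu(\theta t^{1/3})\,dt$ is finite on $[0,\vartheta)$, and $G(\theta)-R/(1-\theta/\vartheta)$ extends analytically to a neighbourhood of $\vartheta$.
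\item[(b)] Given $x$, the law of $h$ has the centred Gaussian law of variance $x/2$ as a convolution factor.
\item[(c)] There is $C$ such that, for each $\eta>0$ and all large $\theta$, $\int_{x\le\eta\theta}e^{\theta h}d\mu\le e^{C\eta\theta^3}$.
\end{itemize}
Then, as $a\to\infty$ and with $\nu=(\vartheta a/3)^{3/2}$,
$$\mu(h>a)\sim R\,\nu^{1-\beta}\sqrt{3/(4\pi\nu)}\;e^{-2\nu}.$$
\end{lemma}

\begin{proof}
Let $m_j=\int(h^+)^jd\mu$. Replacing $h$ by $h^+$ changes $G$ by a function that is analytic in $\Re\theta>0$. The new function is $\sum_jm_j\Gamma(\beta+j/3)\theta^j/j!$, and it is analytic in $\Re\theta<\vartheta$. So its only singularity in a disc of radius larger than $\vartheta$ is the pole at $\vartheta$. Hence, for some $\vartheta_1>\vartheta$,
$$\frac{m_j}{j!}=\frac{R\vartheta^{-j}+O(\vartheta_1^{-j})}{\Gamma(\beta+j/3)}.$$
The Mittag-Leffler function satisfies $\sum_jz^j/\Gamma(\beta+j/3)=3z^{3-3\beta}e^{z^3}+O(1)$ for $|z|\ge1$ and $|\arg z|\le\pi/6$, see \cite[\S18.1]{HTF}. Therefore, for large $z$ in this sector,
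\begin{equation}\label{eq:ML}
\hat\mu(z)=3R(z/\vartheta)^{3-3\beta}e^{(z/\vartheta)^3}+O\big(e^{(|z|/\vartheta_1)^3}\big).
\end{equation}

Take $\theta=\vartheta\nu^{1/3}$, so that $\theta a=3\nu$, and let $\mu'$ be the restriction of $\mu$ to $\{x>\eta\theta\}$. By (c), if $\eta$ is small, replacing $\mu$ by $\mu'$ changes $\hat\mu$ by at most $e^{\nu/2}$ on the line $\Re z=\theta$. It changes $\mu(h>a)$ by at most $e^{-5\nu/2}$. By Fourier inversion,
$$\mu'(h>a)=\frac1{2\pi}\int_\R\hat\mu'\big(\theta(1+is)\big)\,e^{-3\nu(1+is)}\,\frac{ds}{1+is}.$$
By (b), $|\hat\mu'(\theta(1+is))|\le e^{-\eta\theta^3s^2/4}\hat\mu(\theta)$. So for each $\eps>0$ the range $|s|>\eps$ contributes $O(e^{-(2+c)\nu})$. For small $\eps$, the error terms in the range $|s|\le\eps$ contribute no more. By \eqref{eq:ML}, what remains is
$$\frac{3R\nu^{1-\beta}e^{-2\nu}}{2\pi}\int_{-\eps}^\eps(1+is)^{2-3\beta}e^{-\nu(3s^2+is^3)}ds,$$
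and the last integral is equivalent to $\sqrt{\pi/(3\nu)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
We apply the lemma to the following measures on $\{x>0\}$, and to their images under $h\mapsto-h$:
$$\mu_1=\PP(Z_1\in(dx,dh)),\quad \mu_2=dx\,\PP(\sigma_x\le1,\Gamma_0(x)\in dh),\quad \mu_3=dx\,\PP(A_x\le1,\Gamma_0(x)\in dh).$$
We take $\beta=1$ for $\mu_1$, and $\beta=5/3$ for the other two, which are needed in the next subsection.

\emph{Condition (a).} Let $\lambda=1$, $p=-\theta^2/4$ and $\mathcal R=\int_0^\infty e^{-px}Q_x\,dx$. By scaling and Lemma \ref{lem:FK}, the three functions $G$ are $\langle v,\mathcal Rv\rangle$, $\mathcal Rv(0)$ and $\mathcal Re_\theta(0)$. For $-\theta_-<\theta<\theta_+$ we have $p>\zeta(\theta)$, and $\mathcal R$ has the kernel
$$\frac{\chi(r\wedge r')\,\Ai(r\vee r'+p)}{\Delta(\theta)},\qquad\Delta(\theta)=\tfrac\theta2\Ai(p)-\Ai'(p),$$
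where $\chi''=(r+p)\chi$, $\chi(0)=1$ and $\chi'(0)=\theta/2$. Locally uniformly in $\theta\in\mathbb C$, we have $|\chi(r)|\le Ce^{\frac23r^{3/2}+Cr}$, while $|\Ai(r+p)|$ and $|v(r)|$ are at most $Ce^{-\frac23r^{3/2}+Cr}$. So each $G$ is an entire function divided by $\Delta$.

At $\theta=\pm\theta_\pm$, we have $\Delta=0$ and $\chi=\Ai(\cdot+p)/\Ai(p)>0$, so the three numerators are positive. Airy's equation gives $\Delta'=\Ai(p)(2-\theta^3)/4\ne0$ at these points. This proves (a) with $\vartheta=\theta_\pm$. For $\mu_1$, the numerator at the pole is $(\int v(r)\Ai(r+p)\,dr)^2/\Ai(p)$, which gives $R=R_\pm/2$.

\emph{Condition (b).} The Gaussian term in \eqref{eq:gauss} is independent of $D$ and of the total area $S=\int(\Lambda-\Gamma_0)$. This settles the case of $\mu_2$ and $\mu_3$. It also covers $\mu_1$, which by (W3) and scaling is the image of $1_{\{1\le S\le2\}}dx\,dr\,d\PP$ under $(xS^{-2/3},\Lambda(x)S^{-1/3})$.

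\emph{Condition (c).} For $\mu_2$ and $\mu_3$ it follows from $\E e^{\theta\Gamma_0(x)}=e^{\theta^2x/2}$. For $\mu_1$, bound $|H_1|$ by $\sup_{[0,\eta\theta]}|\Gamma_0|+L_1(X_1)$, and use the Cauchy--Schwarz inequality and \eqref{eq:loc}.

The theorem follows, since $\PP(\pm H_1>a)=2\mu_1(\pm h>a)$ and $2\nu=c_\pm a^{3/2}$.
\end{proof}

\subsection{Maxima and passage times}

Let $Y$ be one of the processes $X$, $H$, $-H$. Set $(q,c_Y)=(2/3,2\kappa)$ for $X$ and $(q,c_Y)=(1/3,c_\pm)$ for $\pm H$, and put
$$\Psi(t,h)=c_Y\,(h/t^q)^{1/(1-q)}.$$
This function is homogeneous of degree one. Let $y_h=h$ for $X$, and $y_h=\inf\{y>0:\pm\Gamma_0(y)=h\}$ for $\pm H$. Let $\tau_h=\sigma_{y_h}$ and $\hat\tau_h=A_{y_h}$. Then $Y_{\tau_h}=h$ and $\hat\tau_h\le\tau_h$.

\begin{propo}\label{prop:max}
Uniformly for $\Psi(t,h)\ge1$,
$$\PP\Big(\sup_{s\le t}Y_s\ge h\Big)\asymp\PP(\hat\tau_h\le t)\asymp\PP(\tau_h\le t)\asymp F(\Psi(t,h)).$$
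\end{propo}

\begin{proof}
By scaling, the three probabilities are non-increasing functions of $\Psi$ alone, and the third is the smallest. For $X$ the statement follows from \eqref{eq:X}. For $\pm H$, write $\vartheta=\theta_\pm$ and take $t=n$ large and $h=3n/\vartheta$, so that $\Psi=2n$. Let
$$M(t',h')=\int_0^\infty\PP(A_x\le t',\ \pm\Gamma_0(x)\ge h')\,dx.$$
We have $\Psi(t',h')\ge\vartheta h'-t'$ by the arithmetic-geometric inequality. Lemma \ref{lem:taub} for $\mu_3$ and scaling therefore give, for $t'\le n$,
\begin{equation}\label{eq:M}
M(t',h')\le Cn^{2/3}e^{t'-\vartheta h'}\ \text{ for all }h',\qquad M(t',h')\le Cn^{-1/2}e^{t'-\vartheta h'}\ \text{ for }h'\ge h/2.
\end{equation}

\emph{Upper bounds.} Let $d=1+8(\vartheta+1)$. For an integer $m\ge0$, let $\mathcal B_m(y)$ be the event that at least one of the following fails on $[y,y+d]$:
\begin{itemize}
\item $\Gamma_0$ stays within $m/8$ of $\Gamma_0(y)$;
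\item the backward line from $(y+d,\Gamma_0(y)+m/2)$ stays within $m/4$ of its initial height.
\end{itemize}
This event is independent of the web to the left of $y$, and its probability is at most $Ce^{-cm^2}$. Suppose that it does not occur, that $X_s\in[y,y+1]$, and that $\pm(H_s-\Gamma_0(y))\ge m\ge1$. Since $H_s\ge\Gamma_0(X_s)$, the sign must be $+$. The profile at time $s$ then stays above the backward line, so $L_s\ge m/8$ on $[y+1,y+d]$. Hence
\begin{equation}\label{eq:cost}
s\ge A_y+(\vartheta+1)m.
\end{equation}

Suppose now that $\pm H_s\ge h$ for some $s\le n$; by symmetry we may assume $X_s\ge0$. If $X_s\le1$, then \eqref{eq:cost} shows that $\mathcal B_{\lfloor h\rfloor}(0)$ occurs. Otherwise, for each $y\in[X_s-1,X_s]$, let $m$ be the integer part of $(\pm(H_s-\Gamma_0(y)))^+$. Then $\pm\Gamma_0(y)\ge h-m-1$ and $A_y\le n$, and either $\mathcal B_m(y)$ occurs or $A_y\le n-(\vartheta+1)m$. Integrating over $y$, we bound the probability by
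$$Ce^{-cn^2}+\sum_{m\ge0}\Big[M\big(n-(\vartheta+1)m,\,h-m-1\big)+Ce^{-cm^2}M(n,h-m-1)\Big].$$
By \eqref{eq:M}, this is at most $CF(2n)$. The same expression bounds $\PP(\hat\tau_h\le n)$. To see this, replace $(X_s,\pm H_s)$ by $(y_h,h)$ in the argument, and note that $\mathcal B_m(y)$ then occurs whenever $m\ge1$.

\emph{Lower bound.} Lemma \ref{lem:taub} for $\mu_2$ gives $\int_0^\infty\PP(\sigma_x\le n,\pm\Gamma_0(x)\ge h)\,dx\ge cF(2n)$. A point $x$ counted here satisfies $x\ge y_h$ and, by \eqref{eq:super}, $A(y_h,x)\le n-\tau_h$. The spatial Markov property and scaling give
$$cF(2n)\le\E\big[(n-\tau_h)_+^{2/3}\big]\le N^{2/3}\PP(\tau_h\le n)+\sum_{k\ge N}(k+1)^{2/3}\PP(\tau_h\le n-k)$$
for every integer $N$. By the upper bound, $\PP(\tau_h\le n-k)\le Ce^{-k}F(2n)$. It remains to choose $N$ large.
\end{proof}

\section{Integral test for $X$ and $H$}\label{S4}

\subsection{Statement and proof of the convergent half}

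\begin{theorem}\label{thm:test}
Let $Y\in\{X,H,-H\}$. Let $f$ be a positive non-decreasing function, and let $\Psi_f(t)=\Psi(t,f(t))$. Assume that $\Psi_f$ is non-decreasing for large $t$. Then the probability that $Y_t\ge f(t)$ for arbitrarily large $t$ is $0$ or $1$ according as
$$\int\sqrt{\Psi_f(t)}\;e^{-\Psi_f(t)}\,\frac{dt}t$$
converges or diverges at infinity. The same holds for arbitrarily small $t$, with the integral taken at $0$, if $\Psi_f$ is non-increasing near $0$.
\end{theorem}

For instance, if $\Psi_f=\ln_2t+a\ln\ln_2t$, the probability is $0$ exactly when $a>3/2$. Taking $\Psi_f=(1\pm\eps)\ln_2t$ gives the constants left open in \cite[Corollary 5.3]{D}.

\begin{corollary}
Almost surely, both as $t\to\infty$ and as $t\to0$,
$$\limsup\frac{\pm H_t}{t^{1/3}(\ln_2t)^{2/3}}=c_\pm^{-2/3}=\frac{3}{2^{2/3}\theta_\pm}.$$
\end{corollary}

The proof follows the scheme of Erd\H os \cite{E}, with \eqref{eq:super} in place of independent increments. We first treat the case where
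\begin{equation}\label{eq:trunc}
\tfrac12\ln_2t\le\Psi_f(t)\le2\ln_2t.
\end{equation}
Let $t_i=\exp(i/\ln i)$ for large times and $t_i=\exp(-i/\ln i)$ for small times. Then $\Psi_f(t_i)\asymp\ln i$ and $|\ln(t_{i+1}/t_i)|\asymp1/\ln i$. By monotonicity, the integral converges if and only if $\sum_iF(\Psi_f(t_i))$ does.

Let $t<t'$ be consecutive points of this grid. If $Y_s\ge f(s)$ for some $s\in[t,t']$, then $\sup_{[0,t']}Y\ge f(t)$. Since $\Psi(t',f(t))=\Psi_f(t)+O(1)$, this has probability at most $CF(\Psi_f(t))$ by Proposition \ref{prop:max}. The convergent half follows from the Borel--Cantelli lemma.

\subsection{Proof of the divergent half}

Let $h_i=f(t_{i+1})$ for large times and $h_i=f(t_i)$ for small times. Let $E_i=\{\tau_{h_i}\le t_i\}$. By Proposition \ref{prop:max}, $\sum\PP(E_i)=\infty$. We claim that for large $i\ne j$,
\begin{equation}\label{eq:pair}
\PP(E_i\cap E_j)\le C\,\PP(E_i)\PP(E_j)+Ce^{-c\sqrt{|i-j|}}\big(\PP(E_i)+\PP(E_j)\big).
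\end{equation}
Say $t_i<t_j$, and put $\rho=\ln(t_j/t_i)$, $n=\Psi(t_i,h_i)\asymp\ln i$ and $n'=\Psi(t_j,h_j)\asymp\ln j$. By \eqref{eq:super} and the spatial Markov property, $\tau_{h_j}\ge\tau_{h_i}+\hat\tau$, where $\hat\tau$ is a copy of $\hat\tau_{h_j-h_i}$ independent of $\tau_{h_i}$. Moreover $n/n'\le C(1+\rho)$, so that
$$h_i/h_j=e^{-q\rho}(n/n')^{1-q}\le Ce^{-q\rho/2}.$$
Choose $\rho_0$ so that the right-hand side is less than $1/2$ for $\rho>\rho_0$.

Suppose that $\rho\le\rho_0$. Then $\rho n\asymp|i-j|$. Fix a small $\eps>0$. If $|n-n'|\ge\eps\rho n$, the smaller of $\PP(E_i)$ and $\PP(E_j)$ is at most $Ce^{-\eps\rho n}$ times the larger, and \eqref{eq:pair} follows. Otherwise $h_j-h_i\ge c\rho h_i$. On $E_i\cap E_j$, either $\tau_{h_i}\le e^{-\rho}t_i$, or $E_i$ holds and $\hat\tau\le t_j-e^{-\rho}t_i\le C\rho t_i$. By Proposition \ref{prop:max} and the homogeneity of $\Psi$, both events have probability at most $Ce^{-c\rho n}\PP(E_i)$.

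Suppose that $\rho>\rho_0$. Then $\PP(E_i\cap E_j)\le\PP(E_i)\PP(\hat\tau\le t_j)$, and
$$\Psi(t_j,h_j-h_i)=n'(1-h_i/h_j)^{1/(1-q)}.$$
If $\rho\ge n'$, this is at least $n'-C$, so $\PP(\hat\tau\le t_j)\le C\PP(E_j)$. If $\rho<n'$, it is at least $cn'$, while $|i-j|\le C(\ln j)^2\le Cn'^2$. This completes the proof of \eqref{eq:pair}.

By \eqref{eq:pair} and the Kochen--Stone lemma \cite{KS}, the events $E_i$ occur infinitely often with positive probability. On $E_i$, $Y$ takes the value $h_i$ at a time $\tau_{h_i}\in(0,t_i]$. For small times we conclude with Lemma \ref{lem:01}. For large times, $\tau_{h_i}\to\infty$ and $t_{i+1}-t_i\to\infty$. So the event
$$\{\text{for every }s\ge0,\ Y_t\ge f(t+s)\text{ for arbitrarily large }t\}$$
has positive probability. It is shift-invariant, and Lemma \ref{lem:01} applies again.

It remains to remove \eqref{eq:trunc}. Define $\tilde f$ by $\Psi_{\tilde f}=(\Psi_f\vee\frac12\ln_2)\wedge2\ln_2$. If $\Psi_f<\frac12\ln_2$ along a sequence tending to the relevant end, monotonicity shows that the integrals for $f$ and $\tilde f$ both diverge. Otherwise $\tilde f\le f$ eventually, and the two integrals have the same nature, because the integral for $2\ln_2$ converges. This settles the convergent case. In the divergent case, $Y$ eventually stays strictly below the boundary given by $2\ln_2$. So at the times when $Y_t\ge\tilde f(t)$, we eventually have $\tilde f(t)\ge f(t)$. \qed

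\section{Large deviations for the trajectory}\label{S5}

\subsection{Statement}

Fix $T>0$. For real $n\ge1$, let $Z^n=(Z_{nt}/n)_{t\le T}$, viewed in $C([0,T],\R^2)$ with the uniform norm. By scaling, it has the law of $(n^{-1/3}X,n^{-2/3}H)$.

We first define the cost of $k\ge1$ passages. Let $\ell\in(0,\infty)^k$, $w\ge1$, $b\in\R$ and $\eps>0$. For $0\le j\le k$, let $W_j=[3j-1,3j+1]$, and call $\{0\}\times W_j$ and $\{w\}\times(b+W_j)$ the $j$-th \emph{windows}. For even $j$, consider the two forward lines from the endpoints of the left window. For odd $j$, consider the two backward lines from the endpoints of the right window. The \emph{corridor} $\mathcal C^\eps_{w,b}(\ell)$ is the event that:
\begin{itemize}
\item for each $j$, both lines arrive in the interior of the opposite $j$-th window;
\item whichever of the two lines is chosen as $f_j$, we have $|\int_0^w(f_j-f_{j-1})-w\ell_j|\le\eps w$ for $1\le j\le k$.
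\end{itemize}
Since lines do not cross, the same then holds for all lines of the given direction that pass through the departure windows. Corridors can therefore be placed end to end, and their probabilities multiply. In the spirit of the subadditive method \cite[Chapter 6]{DZ}, we set
$$J^\eps_k(\ell,g)=\inf\Big\{-\frac1w\ln\PP\big(\mathcal C^\eps_{w,b}(\ell)\big):w\ge1,\ |b-gw|\le\eps w\Big\},\qquad J_k=\sup_{\eps>0}J_k^\eps.$$
The function $J_k$ is lower semicontinuous, and $J_k(\ell,g)\ge J_{k'}((\ell_1,\dots,\ell_{k'}),g)$ for $k'\le k$.

Call a path $\varphi=(x,h)$ \emph{admissible} if $\varphi(0)=0$, $x$ is absolutely continuous, and $h=\gamma\circ x$ for an absolutely continuous function $\gamma$. Almost every $y$ in the range of $x$ is then visited at finitely many times $t_1<\dots<t_{k(y)}$, with non-zero velocities. Put $\ell_j(y)=1/|\dot x(t_j)|$ and $g(y)=\sgn(y)\gamma'(y)$, and define
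\begin{equation}\label{eq:I}
I(\varphi)=\int_{x([0,T])}J_{k(y)}\big(\ell(y),g(y)\big)\,dy.
\end{equation}
Set $I=\infty$ on all other paths.

\begin{theorem}\label{thm:ldp}
The family $Z^n$ satisfies the large deviation principle with speed $n$ and good rate function $I$. Moreover,
\begin{equation}\label{eq:J1}
J_1(\ell,g)=\sup_{\lambda>0,\ \theta\in\R}\{\theta g-\lambda\ell-\Phi(\lambda,\theta)\}.
\end{equation}
The family $(n^{-1/3}X_1,n^{-2/3}H_1)$ satisfies the large deviation principle with speed $n$ and good rate function
$$\mathcal I(x,h)=\sup_{\lambda>0,\ \theta\in\R}\{\theta h-\lambda-|x|\,\Phi(\lambda,\theta)\}.$$
\end{theorem}

In particular $I(\varphi)=\int_0^T\mathcal I(\dot\varphi)\,dt$ for admissible paths with monotone $x$. This formula fails for other paths. By \eqref{eq:J1}, $\min_gJ_1(\ell,g)=2\kappa\ell^{-2}$. On the other hand, Lemma \ref{lem:J} below gives $J_2((\ell,\ell),g)\ge|a_1|^3\ell^{-2}/27>4\kappa\ell^{-2}$, since $|a_1|>2|a_1'|$. So a round trip costs strictly more than two optimal one-way trips.

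\subsection{First estimates}

By (W4) and Proposition \ref{prop:max}, for $\delta\le1$,
\begin{equation}\label{eq:mod}
\PP\Big(\sup_{|s-t|\le\delta}|Z^n_s-Z^n_t|>\eps\Big)\le\frac C\delta\exp\Big(-cn\min\big(\eps^3\delta^{-2},\eps^{3/2}\delta^{-1/2}\big)\Big).
\end{equation}
Hence $Z^n$ is exponentially tight. Put
$$\underline I(\varphi)=-\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\ln\PP(\|Z^n-\varphi\|<\delta),$$
and define $\overline I\ge\underline I$ in the same way with $\liminf$. Both functions are lower semicontinuous. By \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}, the first assertion of the theorem amounts to $\underline I=\overline I=I$.

\begin{lemma}\label{lem:J}
$J_k(\ell,g)$ is at least each of the quantities
$$\frac{g^2}2,\qquad 2\kappa\max_j\ell_j^{-2},\qquad\frac{4|a_1|^3}{27}\sum_{j<k,\ j\equiv1\bmod4}(\ell_j+\ell_{j+1})^{-2}.$$
\end{lemma}

\begin{proof}
By placing corridors end to end, it suffices to bound their probability as $w\to\infty$. The first bound holds because $f_0$ is a Brownian motion. The second follows from (W5) and \eqref{eq:X}. For the third, the lines $f_0,f_2,f_4,\dots$ do not meet, so they may be replaced by independent Brownian motions. The pairs $(f_{j-1},f_{j+1})$, $j\equiv1\bmod4$, are then independent. For each pair, the expectation of $e^{-\lambda\int(f_{j+1}-f_{j-1})}$ on the event of no collision is at most $Ce^{a_1\lambda^{2/3}w}$, because $a_1\lambda^{2/3}$ is the top Dirichlet eigenvalue of $\partial_r^2-\lambda r$. Apply Chebyshev's inequality and optimize over $\lambda$.
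\end{proof}

We will join corridors by means of the following events. On the two sides of a vertical strip of width one, take two families of disjoint compact intervals, matched in increasing order. Give each pair a direction, and choose disjoint bounded neighbourhoods of the trapezoids spanned by the pairs. The \emph{connector} is the event that, for each pair, the two lines of the given direction started at the endpoints of the departure interval stay in the neighbourhood, coalesce, and arrive in the interior of the other interval.

By (W2) the pairs behave independently. Two such lines merge in the first half of the strip with positive probability, and a killed Brownian motion has a positive continuous transition density. So a connector has positive probability, and on this event the vector of arrival points has a density that is bounded below on the product of the arrival intervals.

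\subsection{Lower bound}

A \emph{polygon} is an admissible piecewise affine path.

\begin{propo}\label{prop:low}
Let $\psi$ be a polygon and let $c_0>I(\psi)$. There are subdivisions $0=t_0<\dots<t_m=T$ of arbitrarily small mesh such that, for each $\eps>0$ and all large $n$, some event $\mathcal E_n$ has the following properties.
\begin{itemize}
\item $\PP(\mathcal E_n)\ge e^{-c_0n}$.
\item On $\mathcal E_n$, for each $i$, $Z$ passes within $\eps n$ of $n\psi(t_i)$ at a time within $\eps n$ of $nt_i$.
\item $\mathcal E_n$ depends only on the web in $(-Cn,Cn)^2\setminus[-1/C,1/C]^2$, with $C$ independent of $n$.
\end{itemize}
Consequently $\overline I(\psi)\le I(\psi)$.
\end{propo}

\begin{proof}
Write $\psi=(x,h)$. Choose a fine subdivision and points $y_0<\dots<y_d$, one of which is $0$, such that each step $[t_{i-1},t_i]$ is affine and is either a wait at some $y_\alpha$ or a crossing of one interval $U_\alpha=[y_{\alpha-1},y_\alpha]$. The data $(k,\ell,g)$ are constant on each $U_\alpha$. Let $c_\alpha(i)$ be the number of crossings of $U_\alpha$ up to time $t_i$. The event $\mathcal E_n$ is a row of independent pieces: a junction for each $y_\alpha$, and a block for each $U_\alpha$ in between.

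\emph{Blocks.} For each $U_\alpha$, choose a corridor $\mathcal C^\eps_{w,b}(\ell)$ with $|b-gw|\le\eps w$ and with probability larger than $e^{-w(J_k(\ell,g)+\eps)}$. This inequality persists if we also confine its lines to a large box. The block consists of $\lfloor n|U_\alpha|/w\rfloor$ copies placed end to end. They are reflected by $x\mapsto-x$ if $U_\alpha$ is to the left of $0$. In both cases, window number $c_\alpha(i)$ is directed to the right if and only if $x(t_i)\le y_{\alpha-1}$.

\emph{Junctions.} At $y_\alpha$, split $\{0,\dots,m\}$ into classes. These are the singletons $\{i\}$ with $x(t_i)=y_\alpha$, and the maximal runs of consecutive indices on one side of $y_\alpha$. Give the classes windows $W_0,W_1,\dots$ in increasing order, suitably translated. The junction has three parts, from left to right.

The first part is a connector between the block of $U_\alpha$ and the class windows. It matches window $c$ of the block with the convex hull of the windows of the classes on which $c_\alpha=c$, and it keeps the direction of window $c$. If this direction is to the right, there is just one such class, a run to the left of $y_\alpha$. On the right side of this connector, for each singleton $\{i\}$, let $z_i$ be the centre of its window.

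The second part consists of $2N$ connectors, where $N=\lfloor\sqrt n\rfloor$. They carry the class windows, directed to the left for the runs to the right of $y_\alpha$, and to the right for all other classes. If step $i$ is a wait at $y_\alpha$, the distance between the windows of $\{i-1\}$ and $\{i\}$ grows by $t_i-t_{i-1}$ in each of the first $N$ connectors, and shrinks by the same amount in each of the last $N$. All other distances between consecutive windows stay fixed. Up to translation, only finitely many trapezoids occur, so this part has probability at least $e^{-C\sqrt n}$.

The third part is a connector to the block of $U_{\alpha+1}$, defined like the first with left and right exchanged. At $y_0$ and $y_d$, the missing block is replaced by a single window directed outwards.

Translate the row so that $z_0=(0,0)$. The lines defining the two connectors next to $z_0$ almost surely avoid the origin. We also require them to avoid a small square around it, which costs a constant factor. The third property then holds, and
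$$\ln\PP(\mathcal E_n)\ge-n\big(I(\psi)+O(\eps)\big)-C\sqrt n.$$

On $\mathcal E_n$, follow the curve $\Lambda_{z_i}$ away from $z_i$ in both directions. It passes through the windows number $c_\alpha(i)$ in each block, and through the windows of the class of $i$ in each junction. All these curves coalesce in the two outermost connectors.

Now consider the area between $\Lambda_{z_{i-1}}$ and $\Lambda_{z_i}$. In the block crossed by step $i$, or in the junction where it waits, this area is $n(t_i-t_{i-1})+O(\eps n)$. In any other junction it is $O(\sqrt n)$. In any other block the two curves use the same windows, so the area is at most $2\eps w$ per corridor. Hence $S_{z_i}=nt_i+O(\eps n)$, and by construction $z_i=n\psi(t_i)+O(\eps n)$. The constants here do not depend on $\eps$. By (W3), the first two properties follow on replacing $\eps$ by a smaller number.

Finally, given $\delta>0$, choose the mesh so small that by \eqref{eq:mod}, outside an event of probability $o(e^{-c_0n})$, $Z^n$ oscillates by less than $\delta$ over two steps. For small $\eps$ this gives $\PP(\|Z^n-\psi\|<3\delta)\ge\frac12e^{-c_0n}$.
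\end{proof}

\subsection{Upper bound}

The main step is to show that any family of alternating lines can be turned into a corridor at a polynomial cost.

Fix $(k,\ell,g)$, an interval $U=[a,b]$ and a bounded open interval $V\supset U$. Let $U^\eta=[a-\eta,b+\eta]\subset V$, and call the two components of $n(U^\eta\setminus U)$ the \emph{collars}. Consider tuples $(z_0,\dots,z_k)$ of points of $nV\times[-M_0n,M_0n]$, with $z_j$ to the left of $nU^\eta$ for even $j$ and to its right for odd $j$. Let $\mathcal N_n$ be the Lebesgue measure of the set of those tuples for which the lines $f_j=\Lambda_{z_j}$ satisfy:
\begin{itemize}
\item $f_0\le\dots\le f_k$ and $|f_0|\le M_0n$ on $nU^\eta$;
\item $|\int_{nU}(f_j-f_{j-1})-n|U|\ell_j|\le\eps n$ for all $j$, and the integral of $f_k-f_0$ over the collars is at most $\eps n$;
\item $|f_0(b')-f_0(a')-n|U|g|\le\eps n$ for all $a'$ in the left collar and $b'$ in the right collar.
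\end{itemize}
The variable $\mathcal N_n$ depends only on the web in $nV\times\R$.

\begin{lemma}\label{lem:funnel}
Let $c_0<J_k(\ell,g)$. There is $\eps>0$ such that, for all $M_0$ and all small $\eta$, we have $\E\mathcal N_n\le e^{-c_0n|U|}$ for large $n$.
\end{lemma}

\begin{proof}
Choose $\eps_0$ with $J_k^{\eps_0}(\ell,g)>c_0$. We write $n^{O(1)}$ for polynomial factors.

\emph{Step 1: two good cross-sections.} We have $\sup_rE_r\int_0^11_{\{D\le\rho\}}\le C\rho$. By Khas'minskii's lemma and the Markov property, it follows that
$$E_0\exp\Big(\frac1{2C\rho}\int_0^{\eta n}1_{\{D\le\rho\}}\Big)\le2^{\eta n+1}.$$
By (W5), if $\rho$ is small, the following holds for each tuple outside an event of probability $e^{-(|c_0|+1)n|U|}$: if the lines are ordered, then in each collar the set where some gap $f_j-f_{j-1}$ is smaller than $\rho$ has measure at most $\eta n/4$. These exceptional events contribute a negligible amount to $\E\mathcal N_n$.

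The second condition in the definition of $\mathcal N_n$ shows that $f_k-f_0\le2\eps/\eta$ on at least half of each collar. So in each collar, on a set of measure at least $1$, all the gaps lie in $[\rho,2\eps/\eta]$. By Fubini's theorem, at the cost of a factor $n^{O(1)}$, we may fix $a'$ and $b'$ in the two collars and assume that this holds at $a'$ and $b'$.

Cover the vertical axis with intervals of length $\rho/4$. At the cost of another factor $n^{O(1)}$, we may fix the intervals $B_j\ni f_j(a')$ and $B'_j\ni f_j(b')$. The $B_j$ are disjoint, and so are the $B_j'$. Up to vertical translation, each of the two families has one of finitely many shapes.

\emph{Step 2: the entrance points.} Let $u_j=f_j(a')$ for even $j$ and $u_j=f_j(b')$ for odd $j$. The vector $u$ is independent of the web in the strip $[a',b']\times\R$. Lines of the same direction have not met before entering the strip. So, on the event considered, the law of $u$ is dominated by the one it would have for independent Brownian motions. After integration over the heights of the $z_j$, it is thus dominated by Lebesgue measure. It therefore suffices to bound
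$$\Pi=\int\PP(G_u)\,du.$$
Here $u$ ranges over the product of the departure intervals, which are $B_j$ for even $j$ and $B'_j$ for odd $j$. The event $G_u$ is that the lines entering the strip at $u$ arrive in their opposite intervals, and that the areas between consecutive lines are within $2\eps n$ of $n|U|\ell_j$.

\emph{Step 3: building a corridor.} Add a connector on the left of the strip, between a translate of the windows $(W_j)$ and the intervals $(B_j)$. Add another on the right, between $(B'_j)$ and a translate of $(W_j)$. Direct them to the right for even $j$ and to the left for odd $j$. The translates are placed at the heights of $B_0$ and $B_0'$, so only finitely many shapes occur.

The connectors deliver an entrance vector $u$ which is independent of the middle strip and whose density is bounded below. So, with probability at least $c\,\Pi$, both connectors and $G_u$ occur. In that case the enlarged strip, of width $w=b'-a'+2\ge n|U|$, is a corridor. Its areas and its vertical shift differ from $w\ell_j$ and $wg$ by at most $C(\eps+\eta)n+O(1)$, where $C$ depends only on $\ell$ and $g$. This is less than $\eps_0w$ if $\eps$ and $\eta$ are small. Hence $c\,\Pi\le\exp(-n|U|J_k^{\eps_0}(\ell,g))$.
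\end{proof}

Let $\varphi=(x,h)$ be a continuous path with $\varphi(0)=0$ and $h=\gamma\circ x$; the function $\gamma$ is then continuous. A \emph{marked interval} consists of:
\begin{itemize}
\item an interval $U=[a,b]$ such that $x$ spends no time at $a$ or at $b$;
\item times $0=s_0<\dots<s_k\le T$, with $k\ge1$, at which $x$ is outside $U$, on alternate sides.
\end{itemize}
Let $|U|\ell_j$ be the time spent in $U$ during $[s_{j-1},s_j]$, and let $|U|g=\sgn(a)(\gamma(b)-\gamma(a))$. The \emph{cost} of the marked interval is $|U|J_k(\ell,g)$. Let $I_*(\varphi)$ be the supremum of the total cost over finite families of disjoint marked intervals. Set $I_*=\infty$ on paths that are not of this form.

\begin{propo}\label{prop:up}
$\underline I\ge I_*$.
\end{propo}

\begin{proof}
The case $\varphi(0)\neq0$ is trivial. Suppose that $x(s)=x(s')$ and $|h(s)-h(s')|=4d>0$. If $\|Z^n-\varphi\|<\delta$ with $\delta$ small, then either $L_{ns}(X_{ns})$ or $L_{ns'}(X_{ns'})$ exceeds $dn$, or $\Gamma_0$ oscillates by $dn$ on a given interval of length $2\delta n$. By \eqref{eq:loc}, this has probability at most $Ce^{-cn^2}+Ce^{-cd^2n/\delta}$. So $\underline I(\varphi)=\infty$.

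Now let $h=\gamma\circ x$, and take disjoint marked intervals $U$ with disjoint neighbourhoods $V$. Consider one of them, say to the right of $0$; the other case is symmetric. Choose $c_0=c_0(U)$ and $\eps$ as in Lemma \ref{lem:funnel}. Move $s_0$ forward and the other marks backward, without letting $x$ meet $U$, to times $s'_j$ at which $x(s'_j)\in V\setminus U$. Take $\eta$ so small that $x$ avoids $U^\eta$ between $s_j$ and $s_j'$, that it spends a time less than $\eps/2$ in $U^\eta\setminus U$, and that $\gamma$ oscillates by less than $\eps/4$ on each component of this set.

Suppose that $\|Z^n-\varphi\|<\delta$, with $\delta$ small and $n$ large. Pick times $r_j\in[ns'_j,ns'_j+1]$ and let $z_j=Z_{r_j}$. For almost every choice, $\Lambda_{z_j}=\Gamma_0+L_{r_j}$ by (W3). These lines are ordered, and the areas between them are occupation times of $X$. On $nU^\eta$ we have $\Lambda_{z_0}=\Gamma_0$, and $\Gamma_0(ny)/n$ is uniformly close to $\gamma(y)$ because $Z_{\sigma_{ny}}=(ny,\Gamma_0(ny))$. So the tuple is counted in $\mathcal N_n$ when $M_0$ is large. Since $Z$ preserves measure, $\mathcal N_n\ge1$.

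The variables $\mathcal N_n$ attached to different intervals are independent. Hence
$$\PP(\|Z^n-\varphi\|<\delta)\le\prod_U\E\mathcal N_n\le\exp\Big(-n\sum_Uc_0(U)|U|\Big).\qedhere$$
\end{proof}

\begin{lemma}\label{lem:poly}
If $I_*(\varphi)<\infty$, then $\varphi$ is a uniform limit of polygons $\psi$ with $I(\psi)\le I_*(\varphi)$.
\end{lemma}

\begin{proof}
Fix a subdivision $(t_i)$ of $[0,T]$, and let $[m_i,M_i]=x([t_{i-1},t_i])$. The points $x(t_i)$, $m_i$ and $M_i$ cut the range of $x$ into open intervals $V$. In each $V$, choose a compact interval $U$ that almost fills it, such that $x$ spends no time at its endpoints.

We mark $U$ as follows. For each $i$ with $V\subset[m_i,M_i]$, mark $t_i$. If $x(t_{i-1})$ and $x(t_i)$ are on the same side of $V$, also mark a time in $[t_{i-1},t_i]$ at which $x$ takes its extreme value on the other side. Together with $s_0=0$, these marks alternate. The time spent in $U$ between two consecutive marks is spent within a single interval $[t_{i-1},t_i]$.

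Collapse the gaps between the intervals $U$, keeping the origin fixed. Let the new landscape be affine on each $U=[a,b]$, with increment $\gamma(b)-\gamma(a)$. During $[t_{i-1},t_i]$, if $x(t_{i-1})\le x(t_i)$, let $\psi$ move on this landscape through the images of $x(t_{i-1})$, $m_i$, $M_i$, $x(t_i)$, in this order. Otherwise exchange $m_i$ and $M_i$. Each $U$ is crossed once for each of its marks in $(t_{i-1},t_i]$. Let the $j$-th crossing of $U$ take time $|U|\ell_j$. These times add up to at most $t_i-t_{i-1}$, and $\psi$ waits for the remainder.

Then $I(\psi)$ is the total cost of the marked intervals. During $[t_{i-1},t_i]$, $\psi$ stays in the convex hull of $\varphi([t_{i-1},t_i])$, up to an error which vanishes as the $U$ exhaust the $V$. Now let the mesh tend to $0$.
\end{proof}

Proposition \ref{prop:low}, Lemma \ref{lem:poly} and the lower semicontinuity of $\overline I$ give $\overline I\le I_*$. With Proposition \ref{prop:up}, we get $\underline I=\overline I=I_*$. So the large deviation principle holds with the good rate function $I_*$.

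\subsection{Identification of the rate function}

\emph{Step 1: properties of $J_k$.} On polygons, $I_*\le I$ by Proposition \ref{prop:low}. Also $I_*\ge I$, as one sees with marked intervals on which the data are constant. Take $T$ large and consider the polygon $\psi_{\ell,g}$ that crosses $[0,1]$ back and forth $k$ times, with speeds $1/\ell_j$ and slope $g$, and then rests. Its rate is $J_k(\ell,g)$. It is a uniform limit of polygons that alternate rapidly in space between two sets of data, of faster polygons that make frequent short waits, and of polygons in which one crossing is replaced by a fine zigzag. Since $I_*$ is lower semicontinuous, these three approximations show respectively that:
\begin{itemize}
\item $J_k$ is convex;
\item $J_k$ is non-increasing in each $\ell_j$;
\item replacing three consecutive entries of $\ell$ by their sum does not increase $J$.
\end{itemize}

\emph{Step 2: $I_*\le I$.} Let $\varphi$ be admissible and let $U$ be a marked interval. Almost every $y\in U$ is crossed an odd number of times in $[s_{j-1},s_j]$. Let $\bar\ell_j(y)$ be the sum of the corresponding entries of $\ell(y)$. By Step 1, $J_{k(y)}(\ell(y),g(y))\ge J_k(\bar\ell(y),g(y))$. By the change of variables formula, $\int_U\bar\ell_j\le|U|\ell_j$. Jensen's inequality and monotonicity now show that the cost of $U$ is at most the integral \eqref{eq:I} restricted to $U$.

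\emph{Step 3: $I\le I_*$.} Let $I_*(\varphi)<\infty$. The first bound of Lemma \ref{lem:J} gives $\sum_U(\gamma(b)-\gamma(a))^2/|U|\le2I_*(\varphi)$ for disjoint marked intervals, so $\gamma$ is absolutely continuous. The third bound and the inequality $1\le s^{-2}+s$ give $k\le1+CJ_k(\ell,g)+4\sum_j\ell_j$. So $\sum_Uk|U|$ is bounded over all disjoint families. Using short intervals, each with as many marks as possible, we see that $x$ has bounded variation.

A continuous function of bounded variation takes almost every value finitely many times, and only at points where its derivative exists in $[-\infty,\infty]$ and is not zero. It is absolutely continuous if the image of the set where the derivative is infinite is null; see \cite{Saks} for both facts. So $k(y)$ and $\ell_j(y)\in[0,\infty)$ are defined for almost every $y$. Set $J_k=\infty$ when some $\ell_j$ vanishes. By the second bound of Lemma \ref{lem:J}, this extension is still lower semicontinuous.

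For almost every $y$, mark a short interval centred at $y$ with times that separate the visits to $y$. Its data tend to $(\ell(y),g(y))$ as its length tends to $0$. So the lower limit of its cost per unit length is at least the integrand of \eqref{eq:I} at $y$. Apply Vitali's covering theorem at the Lebesgue points of a truncation of this integrand. It shows that the integral \eqref{eq:I} is at most $I_*(\varphi)$. In particular $\ell_j(y)>0$ almost everywhere, so $x$ is absolutely continuous. We have proved that $I=I_*$.

\emph{Step 4: one passage.} If $\varphi(s)=(x,h)$ with $x\neq0$, keep only the first crossing of each point between $0$ and $x$. Jensen's inequality and monotonicity give
\begin{equation}\label{eq:first}
I(\varphi)\ge|x|\,J_1\big(s/|x|,\,h/|x|\big).
\end{equation}
Let $k=1$. If $\|Z^n-\psi_{\ell,g}\|<\delta$ and $x=(1-\delta)n$, then $\sigma_x\le n\ell$ and $\Gamma_0(x)=gn+O(\delta n)$. By Chebyshev's inequality and \eqref{eq:Phi}, $J_1(\ell,g)\ge\theta g-\lambda\ell-\Phi(\lambda,\theta)$ for all $\lambda>0$ and all $\theta$.

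Conversely, fix $(\lambda,\theta)$ and let $(\ell,g)=(-\partial_\lambda\Phi,\partial_\theta\Phi)$. Tilt the probability by $e^{-\lambda\sigma_n+\theta\Gamma_0(n)}$. Since $\Phi$ is differentiable, \eqref{eq:Phi} shows that $(\sigma_n,\Gamma_0(n))/n$ converges to $(\ell,g)$ in probability under the tilted law. Under $\PP$, each neighbourhood of this point therefore has probability at least $\exp(-n(\theta g-\lambda\ell-\Phi(\lambda,\theta)+o(1)))$. Compare this with the large deviation upper bound for the closed set of paths that visit $\{1\}\times[g-\eps,g+\eps]$ by time $\ell+\eps$. By \eqref{eq:first} and lower semicontinuity, we get $J_1(\ell,g)\le\theta g-\lambda\ell-\Phi(\lambda,\theta)$.

Thus $\sup_{\ell,g}\{\theta g-\lambda\ell-J_1(\ell,g)\}$ equals $\Phi(\lambda,\theta)$ for $\lambda>0$. It is infinite for $\lambda<0$, by monotonicity. Extended by $+\infty$ to $\ell\le0$, the function $J_1$ is convex and lower semicontinuous, so convex duality gives \eqref{eq:J1}.

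The last assertion of the theorem follows by contraction. For $x\neq0$, we use \eqref{eq:first}, which is an equality for straight lines. For $x=0$, we note that $h=0$ whenever $x=0$ on an admissible path, and that the constant path has rate zero. \qed

\section{Functional law of the iterated logarithm}\label{S6}

Take $T=1$, let $\mathcal K=\{I\le1\}$, and put
$$\xi_t(s)=\left(\frac{X_{ts}}{t^{2/3}(\ln_2t)^{1/3}},\ \frac{H_{ts}}{t^{1/3}(\ln_2t)^{2/3}}\right),\qquad s\in[0,1].$$

\begin{theorem}\label{thm:strassen}
Almost surely, both as $t\to\infty$ and as $t\to0$, the distance from $\xi_t$ to the compact set $\mathcal K$ tends to $0$, and every element of $\mathcal K$ is a limit point of $\xi_t$. In particular, the set of limit points of $\xi_t(1)$ is $\{\mathcal I\le1\}$.
\end{theorem}

\begin{proof}
Let $n=\ln_2t$. The Brownian scaling with horizontal factor $(t/n)^{2/3}$ and vertical factor $(t/n)^{1/3}$ turns $Z^n$ into $\xi_t$.

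Since $I$ is good, its infimum outside the open $\delta$-neighbourhood of $\mathcal K$ is larger than $1$. By Theorem \ref{thm:ldp} and the Borel--Cantelli lemma, $\xi_t$ is eventually in this neighbourhood along $t=\rho^{\pm j}$, for any $\rho>1$. For other values of $t$, $\xi_t$ is obtained from the path at the next larger grid point by multiplying the time and the two coordinates by factors close to $1$. The set $\mathcal K$ is bounded and equicontinuous, so letting $\rho\to1$ proves the first assertion.

By scaling, $I(a^{1/3}x,a^{2/3}h)=aI(x,h)$. With Lemma \ref{lem:poly}, this shows that the polygons with $I<1$ are dense in $\mathcal K$. By separability, it suffices to show that such a polygon $\psi$ is almost surely a limit point.

Choose $c_0\in(I(\psi),1)$ and $\alpha\in(1,1/c_0)$. Let $t_j=\exp(\pm j^\alpha)$ and $n_j=\alpha\ln j$. Apply the above scaling, with $t=t_j$, to the event $\mathcal E_{n_j}$ of Proposition \ref{prop:low}. The ratio of the larger to the smaller of $t_j$ and $t_{j+1}$ grows faster than any power of $n_j$. So the rescaled annuli are disjoint for large $j$, and the rescaled events are independent by (W2). Their probabilities are at least $j^{-\alpha c_0}$, so infinitely many of them occur.

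When one of them occurs, $\xi_{t_j}$ passes within $\eps$ of each vertex of $\psi$, at a time within $\eps$ of the right one. (The last vertex may be ignored.) By the first assertion, the paths $\xi_{t_j}$ are asymptotically equicontinuous. Taking the mesh and $\eps$ small, we conclude that $\liminf_j\|\xi_{t_j}-\psi\|=0$. The statement about $\xi_t(1)$ follows from Theorem \ref{thm:ldp}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{D} L. Dumaz, Large deviations and path properties of the true self-repelling motion, \emph{Bull. Soc. Math. France} 146 (2018), 215--240. Numbering as in arXiv:1105.2948.
\bibitem{DT} L. Dumaz and B. T\'oth, Marginal densities of the ``true'' self-repelling motion, \emph{Stochastic Process. Appl.} 123 (2013), 1454--1471.
\bibitem{EF} T. Ellis and O. N. Feldheim, The Brownian web is a two-dimensional black noise, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016), 162--172.
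\bibitem{HTF} A. Erd\'elyi, W. Magnus, F. Oberhettinger and F. G. Tricomi, \emph{Higher Transcendental Functions}, Vol. III, McGraw-Hill, 1955.
\bibitem{E} P. Erd\H os, On the law of the iterated logarithm, \emph{Ann. of Math.} 43 (1942), 419--436.
\bibitem{FINR} L. R. G. Fontes, M. Isopi, C. M. Newman and K. Ravishankar, The Brownian web: characterization and convergence, \emph{Ann. Probab.} 32 (2004), 2857--2883.
\bibitem{J} S. Janson, Brownian excursion area, Wright's constants in graph enumeration, and other Brownian areas, \emph{Probab. Surv.} 4 (2007), 80--145.
\bibitem{KS} S. Kochen and C. Stone, A note on the Borel--Cantelli lemma, \emph{Illinois J. Math.} 8 (1964), 248--251.
\bibitem{KP} E. Kosygina and J. Peterson, Convergence of rescaled ``true'' self-avoiding walks to the T\'oth--Werner ``true'' self-repelling motion, arXiv:2502.10960.
\bibitem{M} L. Mar\^ech\'e, True self-repelling motion above a general barrier, arXiv:2602.21775.
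\bibitem{Saks} S. Saks, \emph{Theory of the Integral}, 2nd ed., Monografie Matematyczne 7, 1937.
\bibitem{STW} F. Soucaliuc, B. T\'oth and W. Werner, Reflection and coalescence between independent one-dimensional Brownian paths, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36 (2000), 509--545.
\bibitem{St} V. Strassen, An invariance principle for the law of the iterated logarithm, \emph{Z. Wahrsch. Verw. Gebiete} 3 (1964), 211--226.
\bibitem{T} B. T\'oth, The ``true'' self-avoiding walk with bond repulsion on $\mathbb Z$: limit theorems, \emph{Ann. Probab.} 23 (1995), 1523--1556.
\bibitem{TW} B. T\'oth and W. Werner, The true self-repelling motion, \emph{Probab. Theory Related Fields} 111 (1998), 375--452.
\end{thebibliography}

\end{document}
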